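\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Remarks}[Remark]{Remarks}
\def\Z{\mathbb Z}
\def\bN{\mathbf N}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\ka{\kappa}
\def\Th{\Theta}
\def\wq{\widetilde q}
\def\wz{\widetilde z}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\CT{\operatorname{CT}}

\begin{document}

\title[Roots of mirror maps and supercongruences]
{Roots of mirror maps and supercongruences for their product expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q(z)$ be the canonical coordinate attached to the series
$\sum_{n\ge0}(Nn)!^kz^n/n!^{kN}$, and write
$(z^{-1}q(z))^{1/kN}=\prod_{n\ge1}(1-z^n)^{-a_n}$. The theorem of
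Krattenthaler and Rivoal on integral roots of $z^{-1}q(z)$ says that all
$a_n$ are divisible by one integer, which is essentially $N!^k/\Th_N$, where
$\Th_N$ is the denominator of the $N$-th harmonic number. We prove that, for
$N\ge6$ and at every prime $p\le N$, this modulus can be multiplied by
$n^2/\gcd(n^2,12)$. The same holds for the mirror map $z(q)$ and for their
mirror-type map. For $p\ge5$ we find the best possible modulus for
$n\in p^s\Z$, outside explicit degenerate cases. The proof rests on a second
refinement, which grows with the sum of the base $p$ digits of $n$ and holds
for complete intersections of arbitrary degrees.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\bN=(N_1,\dots,N_k)$ be a vector of positive integers with largest entry
$N\ge2$, and let $H_n=1+\frac12+\dots+\frac1n$. For $1\le L\le N$, put
\begin{equation}\label{eq:def}
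\begin{gathered}
B(n)=\prod_{i=1}^k\frac{(N_in)!}{n!^{N_i}},\qquad
F(z)=\sum_{n\ge0}B(n)z^n,\\
q_{L,\bN}(z)=\exp\bigg(\frac1{F(z)}\sum_{n\ge1}B(n)H_{Ln}z^n\bigg).
\end{gathered}
\end{equation}
If $\bN=(N,\dots,N)$, we also put
$$
\wq_\bN(z)=\frac{q_{N,\bN}(z)}{q_{1,\bN}(z)},\qquad
q_\bN(z)=z\,\wq_\bN(z)^{kN},\qquad
\wz_\bN(q)=\big(q^{-1}z_\bN(q)\big)^{1/kN},
$$
where $z_\bN(q)$ is the compositional inverse of $q_\bN(z)$. The series
$q_\bN$ and $z_\bN$ are the canonical coordinate and the mirror map for
Calabi--Yau complete intersections of $k$ hypersurfaces of degree $N$.

Building on Dwork's $p$-adic theory \cite{dwork}, Lian and Yau \cite{LY} showed
that $\wq_{(N)}(z)\in\Z[[z]]$ for prime $N$, and Zudilin \cite{zud} showed that
$q_\bN(z)\in\Z[[z]]$ when $N$ is a prime power. Krattenthaler and Rivoal
\cite[Theorem~2]{KR1} proved that, for all $\bN$ and $L$,
\begin{equation}\label{eq:KR1}
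q_{L,\bN}(z)^{\Th_L/(N_1!\cdots N_k!)}\in\Z[[z]],
\end{equation}
where $\Th_L$ is the denominator of $H_L$. For $\bN=(N,\dots,N)$ they
sharpened this in \cite[Theorems~1 and~2]{KR2} to
\begin{equation}\label{eq:KR2}
q_{N,\bN}(z)^{1/(\Xi_NN!^k)}\in\Z[[z]]\quad\text{and}\quad
\wq_\bN(z)^{1/(\Omega_NN!^k)}\in\Z[[z]].
\end{equation}
Here, with $v_p$ denoting the $p$-adic valuation,
$$
\Xi_N=\prod_{p\le N}p^{\min\{2+\xi_p,\,v_p(H_N)\}},\qquad
\Omega_N=\prod_{p\le N}p^{\min\{2+\xi'_p,\,v_p(H_N-1)\}},
$$
except that $\Xi_7=1/140$. The number $\xi_p$ (respectively $\xi'_p$) is $1$ if
$p$ divides $N$ (respectively $N^2-1$) or if $p$ is a Wolstenholme prime, that
is, $v_p(H_{p-1})\ge3$. Otherwise it is $0$. Both $\Xi_N$ and $\Omega_N$ equal
$1/\Th_N$, unless some prime $p\le N$ divides the numerator of $H_N$ or of
$H_N-1$. Integral roots were later obtained for more general factorial ratios
by Delaygue \cite{del}, and for rational parameters by Delaygue, Rivoal and
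Roques \cite{DRR}.

Statements of this kind are statements about product expansions. Every
$Q\in1+z\mathbb Q[[z]]$ can be written uniquely as
\begin{equation}\label{eq:prod}
Q(z)=\prod_{n\ge1}(1-z^n)^{-a_n(Q)},
\end{equation}
and $Q^{1/V}\in\Z[[z]]$ if and only if $a_n(Q)\in V\Z$ for all $n$. Thus the
results above provide a modulus $V$ which does not depend on $n$. As
$a_1(q_{N,\bN})=N!^kH_N$ and $a_1(\wq_\bN)=N!^k(H_N-1)$, such a modulus can
exceed those in \eqref{eq:KR2} only at primes dividing the numerator of $H_N$
or of $H_N-1$. We show that much more is true for the later factors of the
product.

\begin{theo}\label{thm:1}
Let $\bN=(N,\dots,N)$ have $k$ entries, and let $Q$ be one of the series
$q_{N,\bN}$, $\wq_\bN$, $\wz_\bN$. Let $p$ be a prime with
\begin{equation}\label{eq:hyp}
(p-1)\,v_p(N!^k)\ge3.
\end{equation}
Then, for all $n\ge1$,
$$
a_n(Q)\in\frac{n^2}{\gcd(n^2,12)}\cdot\frac{N!^k}{\Th_N}\,\Z_p.
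$$
\end{theo}

\begin{Remarks}
(a) Condition \eqref{eq:hyp} holds whenever $5\le p\le N$, and for all
$p\le N$ if $N\ge6$ or $k\ge3$. It excludes only seven triples $(p,k,N)$ with
$p\le N$: those with $p=2$, $k\le2$, $N\le3$, and those with $p=3$, $k=1$,
$N\le5$. It cannot be replaced by $p\le N$, and the theorem does not extend to
the primes $p=N+1$; see Proposition~\ref{prop:range}.

\smallskip
(b) In terms of roots, Theorem~\ref{thm:1} and \eqref{eq:KR1} say the
following. Let $N\ge6$, and let $m\ge1$ have no prime factor larger than $N$.
Then
$$
\bigg(\prod_{m\mid n}(1-z^n)^{-a_n(Q)}\bigg)^{1/V_m}\in\Z[[z]],\qquad
V_m=\frac{m^2}{\gcd(m^2,12)}\cdot\frac{N!^k}{\Th_N}.
$$

\smallskip
(c) Write $zQ'(z)/Q(z)=\sum_{n\ge1}b_nz^n$. For $5\le p\le N$ and $p\mid n$, the
theorem gives the supercongruence
$$
b_n\equiv b_{n/p}\mod n^3\,\frac{N!^k}{\Th_N}\,\Z_p,
$$
whereas \eqref{eq:KR2} gives a modulus which is linear in $n$. Congruences of
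order three are familiar for Yukawa couplings \cite[Sec.~9]{AZ}. We do not know
of an earlier result of this type for the whole family of mirror maps above.
\end{Remarks}

Our second result sharpens the constant at odd primes. Put
$$
\eta_p=\min\{v_p(H_{p-1}),3\}-2.
$$
Thus $\eta_2=-2$, $\eta_3=-1$, $\eta_p=1$ for Wolstenholme primes, and
$\eta_p=0$ for all other primes.

\begin{theo}\label{thm:2}
Let $\bN=(N,\dots,N)$ have $k$ entries, and let $p$ be an odd prime satisfying
\eqref{eq:hyp}. Let $(Q,\alpha,\rho)$ be either $(q_{N,\bN},N^2,H_N)$ or
$(\wq_\bN,N^2-1,H_N-1)$, and put
$$
\chi=\frac{k(N^3-N)}3,\qquad W=\gcd(\alpha\Th_N,\chi)\,\frac{N!^k}{\Th_N}.
$$
\begin{enumerate}
\item If $p\mid n$, then $a_n(Q)\in p^{\eta_p}n^2W\Z_p$.
\item If $p\ge5$ and $n\ge7$ is a power of $p$, then
$$
a_n(Q)\equiv n^2\,\frac{H_{p-1}}{p^2}\,N!^k(\alpha+\chi\rho)\mod p\,n^2W\Z_p.
$$
\end{enumerate}
\end{theo}

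\begin{Remarks}
(a) Part (2) shows that part (1) is best possible for each power $n\ge7$ of a
prime $p\ge5$, unless $p$ is a Wolstenholme prime or divides the integer
$N!^k(\alpha+\chi\rho)/W$.

\smallskip
(b) Suppose that $p\ge5$ divides the numerator of $\rho$. The case $v_p(n)=1$ of
part (1) then accounts for the cut-offs $2+\xi_p$ and $2+\xi'_p$ in $\Xi_N$ and
$\Omega_N$.

\smallskip
(c) For the quintic ($N=5$, $k=1$) and $Q=\wq_{(5)}$, we have $W=80$ and
$5!\,(\alpha+\chi\rho)=9040$. Hence the $n$-th exponent of $z^{-1}q_{(5)}(z)$ is
divisible by $5^{2s+2}$ whenever $5^s\mid n$ with $s\ge1$. This is the exact
power of $5$ for $n=5^s\ge25$. From \eqref{eq:KR2} one obtains a single factor
$5$.
\end{Remarks}

The third result covers all the series in \eqref{eq:def}. We write $\si_p(n)$
for the sum of the digits of $n$ in base $p$.

\begin{theo}\label{thm:3}
Let $\bN$ be arbitrary, let $1\le L\le N$, and let $p\le N$ be a prime. Put
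$$
\la=v_p(N_1!\cdots N_k!),\qquad t=\fl{\log_pN},\qquad
\gamma=\min\{2,(p-1)\la-1\}.
$$
Let $\log q_{L,\bN}(z)=\sum_{n\ge1}c_nz^n$, with $c_{n/p}=0$ if $p\nmid n$.
Let $n=p^sm$ with $p\nmid m$.
\begin{enumerate}
\item We have
$$
v_p\Big(c_n-\frac{c_{n/p}}p\Big)\ge(\la-t)\,\si_p(n)+\max\{0,\gamma s-v_p(12)\}.
$$
\item Put $y_s=B(p^s)H_{Lp^s}$ for $s\ge0$, and $y_{-1}=0$. Let $\mu$ be the
M\"obius function. If $p\ge5$, then
$$
a_n(q_{L,\bN})\equiv\frac{\mu(m)}m\Big(y_s-\frac{y_{s-1}}p\Big)
\mod n^2p^{2(\la-t)}\Z_p.
$$
\end{enumerate}
\end{theo}

\begin{Remarks}
(a) If $\bN=(N,\dots,N)$ and $v_p(H_N)=-t$, then $p^{\la-t}$ is the $p$-part of
the moduli in \eqref{eq:KR2}. Part (1) raises it to the power $\si_p(n)$.
Part (2) implies that $q_{L,\bN}(z)\exp\big(-\sum_{s\ge0}y_sz^{p^s}\big)$ has a
root of order $p^{2(\la-t)}$ in $\Z_p[[z]]$. So the removal of one explicit
factor squares the order of the root.

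\smallskip
(b) Theorems~\ref{thm:1}--\ref{thm:3} together contain \eqref{eq:KR2} at all
primes $p\le N$; see Remark~\ref{rem:KR}. Their proofs use neither
\eqref{eq:KR1} nor \eqref{eq:KR2}.
\end{Remarks}

\section{Structure of the paper}

In Section~\ref{sec:outline} we reduce the theorems, except for the case
$Q=\wz_\bN$, to Lemmas~\ref{lem:w}--\ref{lem:num}. These are proved in
Sections~\ref{sec:wB}--\ref{sec:aux}. The series $\wz_\bN$ is treated in
Section~\ref{sec:inv}, and Section~\ref{sec:opt} is devoted to optimality.

The numbers $c_n-c_{n/p}/p$ and the quotients $B(r+pm)/B(m)$ are the basic
objects of Dwork's method \cite{dwork}. In place of his formal congruences we
use an exact recursion, which allows us to follow the carries in base $p$. An
induction on Taylor coefficients is also the route to integrality taken by
Beukers and Vlasenko \cite[Sec.~7]{BV}. Pineda Montoya \cite{PM} combines the
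same quotients with a count of carries, in order to prove congruences of a
different kind, between $F$ and its truncations. Section~\ref{sec:inv} follows
the proof of the framing theorem of Schwarz, Vologodsky and Walcher \cite{SVW}.
It takes that argument one order further, as M\"uller \cite{mue} did for
rational functions.

\section{Outline of the proofs of Theorems~\ref{thm:1}--\ref{thm:3}}
\label{sec:outline}

Fix $\bN$ and a prime $p\le N$. We abbreviate $v=v_p$, $\si=\si_p$,
$\eta=\eta_p$ and $\ep=v(12)$, so that $\eta\ge-\ep$. With $\la$ and $t$ as in
Theorem~\ref{thm:3}, put
$$
C=(p-1)\la-1.
$$
Since $\la\ge v\big((p^t)!\big)$, we have
\begin{equation}\label{eq:lat}
(p-1)\la\ge p^t-1,\qquad \la\ge t\ge1,\qquad C\ge0.
\end{equation}
Condition \eqref{eq:hyp} means that $C\ge2$.

Let $h(n)$ be a fixed $\Z$-linear combination of the sequences $H_{Ln}$,
$1\le L\le N$, and define $Q$ by
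$$
\log Q(z)=\sum_{n\ge1}c_nz^n=\frac1{F(z)}\sum_{n\ge1}B(n)h(n)z^n.
$$
By the \emph{two main cases} we mean $\bN=(N,\dots,N)$ with $h(n)=H_{Nn}$ or
$h(n)=H_{Nn}-H_n$. They give the two series in Theorem~\ref{thm:2}, and
$\rho=h(1)$.

Put $b_n=nc_n$ and $d_n=c_n-c_{n/p}/p$. From $b_n=\sum_{m\mid n}m\,a_m(Q)$ and
$nd_n=b_n-b_{n/p}$ we obtain
\begin{equation}\label{eq:abd}
a_n(Q)=\sum_{m\mid n,\ p\nmid m}\frac{\mu(m)}m\,d_{n/m},\qquad
b_n=\sum_{u=0}^{v(n)}\frac n{p^u}\,d_{n/p^u}.
\end{equation}
Hence a lower bound for $v(d_n)$ which depends only on $v(n)$ also holds for
$v(a_n(Q))$. Moreover, $a_n(Q)=d_n$ if $n$ is a power of $p$.

\subsection{The recursion}
For $0\le r<p$, $i\ge1$ and $j,m\ge0$, define
$$
h^*(n)=h(n)-\frac1p\,h(\fl{n/p}),\qquad g_r(m)=\frac{B(r+pm)}{B(m)},\qquad
R_r(i,j)=\frac{g_r(i+j)-g_r(j)}{pi}.
$$
Write $1/F(z)=\sum_{l\ge0}B^-(l)z^l$ and
$F(z)\sum_{n\ge1}d_nz^n=\sum_{n\ge1}E_nz^n$. For $n=r+pm$, we have
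$$
E_n=B(n)h(n)-\frac1p\sum_{i+j=m,\ i\ge1}c_i\,g_r(j)B(j).
$$
On the other hand,
$B(n)h(m)=g_r(m)B(m)h(m)=g_r(m)\sum_{i+j=m,\,i\ge1}c_iB(j)$. Therefore
\begin{equation}\label{eq:rec}
E_n=B(n)h^*(n)+\sum_{i+j=m,\ i\ge1}R_r(i,j)\,b_i\,B(j),\qquad
d_n=\sum_{i+l=n,\ i\ge1}E_i\,B^-(l).
\end{equation}

We estimate the terms of \eqref{eq:rec} by means of a weight. If
$n=\sum_xn_xp^x$ is the base $p$ expansion of $n\ge0$, let
$$
\mathcal S(n)=\bigcup_{x:\,n_x\ne0}\{x+1,\dots,x+t\},\qquad
w(n)=\la\si(n)-|\mathcal S(n)|.
$$
Clearly, $w(pn)=w(n)$ and
\begin{equation}\label{eq:wlow}
w(n)\ge\sum_{x:\,n_x\ne0}(\la n_x-t)\ge(\la-t)\si(n)\ge0.
\end{equation}
The following four lemmas are proved in Sections~\ref{sec:wB}--\ref{sec:R}.

\begin{lem}\label{lem:w}
Let $n=i+j+l\ge1$ with $i,j,l\ge0$, and let
$\ka=\big(\si(i)+\si(j)+\si(l)-\si(n)\big)/(p-1)$ be the number of carries in
this addition. Then $\ka$ is a non-negative integer, and
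$$
\min\{v(i),v(j),v(l)\}\ge v(n)-\ka,\qquad
w(i)+\la\si(j)+\la\si(l)\ge w(n)+C\ka.
$$
\end{lem}

\begin{lem}\label{lem:B}
For all $n\ge0$, the valuations of $B(n)$ and $B^-(n)$ are at least
$\la\si(n)$, and $v\big(B(n)h^*(n)\big)\ge w(n)$.
\end{lem}

\begin{lem}\label{lem:W}
Let $p$ be any prime, not necessarily $\le N$. Let $i\ge1$, $j\ge0$ and
$u=\min\{v(pi),v(pj)\}$. Then $g_0(j)\in1+p\Z_p$, and
\begin{equation}\label{eq:W}
v\big(h^*(pi)\big)\ge2v(pi)+\eta+A,\qquad v\big(R_0(i,j)\big)\ge2u+\eta+X
\end{equation}
with $A=X=0$. In the two main cases, if $p$ is odd, one may take $A=v(\alpha)$
and $X=v(\chi)$. If in addition $p\ge7$, or $p=5$ and $5\mid i$, then
\begin{equation}\label{eq:Wcong}
\begin{aligned}
h^*(pi)&\equiv\alpha H_{p-1}i^2\mod\alpha p^3i^2\Z_p,\\
R_0(i,0)&\equiv\chi H_{p-1}i^2\mod\chi p^3i^2\Z_p.
\end{aligned}
\end{equation}
\end{lem}

\begin{lem}\label{lem:R}
For $0\le r<p$, $i\ge1$ and $j\ge0$, we have $v\big(R_r(i,j)\big)\ge w(r+pi)-w(i)$.
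\end{lem}

\subsection{Two estimates}
We first show by induction on $n$ that
\begin{equation}\label{eq:digit}
\min\{v(E_n),v(d_n),v(b_n)\}\ge w(n).
\end{equation}
In the first sum in \eqref{eq:rec} we have $i<n$. By Lemmas~\ref{lem:R},
\ref{lem:B} and \ref{lem:w}, its terms have valuation at least
$w(r+pi)+\la\si(pj)\ge w(n)$. With the last assertion of Lemma~\ref{lem:B}, this
gives the bound for $E_n$. The bound for $d_n$ follows from the second formula
in \eqref{eq:rec} and Lemmas~\ref{lem:w} and \ref{lem:B}. The bound for $b_n$
then follows from \eqref{eq:abd}.

Now let $s=v(n)\ge1$. We insert the first formula of \eqref{eq:rec} into the
second whenever the index of $E$ is divisible by $p$. This gives
$d_n=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\sum_{i+l=n,\ p\nmid i}E_i\,B^-(l),\qquad
\Sigma_2=\sum_{pi+l=n,\ i\ge1}B(pi)h^*(pi)B^-(l),\\
\Sigma_3=\sum_{pi+pj+l=n,\ i\ge1}R_0(i,j)\,b_i\,B(j)B^-(l).
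\end{gather*}
For each term, let $\ka$ be the number of carries in the corresponding
decomposition of $n$. Put $u=v(pi)$ in $\Sigma_2$ and $u=\min\{v(pi),v(pj)\}$ in
$\Sigma_3$. By \eqref{eq:digit} and Lemmas~\ref{lem:w}--\ref{lem:W}, the
valuation of the term is at least
\begin{align}
&w(n)+C\ka&&\text{in $\Sigma_1$, where }\ka\ge s,\label{eq:S1}\\
&\la\si(n)+(C+1)\ka+2u+\eta+A&&\text{in $\Sigma_2$, where }\ka+u\ge s,\label{eq:S2}\\
&w(n)+C\ka+2u+\eta+X&&\text{in $\Sigma_3$, where }\ka+u\ge s.\label{eq:S3}
\end{align}
If $n=p^s$, then $\si(n)=1$, so that only two terms have $\ka=0$. Their sum is
\begin{equation}\label{eq:main}
T_s=B(p^s)h^*(p^s)+R_0(p^{s-1},0)\,b_{p^{s-1}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:3}}
Since $\gamma=\min\{2,C\}$, each of \eqref{eq:S1}--\eqref{eq:S3} is at least
$w(n)+\gamma s-\ep$. Together with \eqref{eq:digit}, this yields, for every $h$
and all $n\ge1$,
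\begin{equation}\label{eq:master}
v(d_n)\ge w(n)+\max\{0,\gamma\,v(n)-\ep\}.
\end{equation}
By \eqref{eq:wlow}, part (1) follows.

Let $p\ge5$ and $h(n)=H_{Ln}$. If $n$ is not a power of $p$, then $\si(n)\ge2$,
and part (1) shows that $d_n\in n^2p^{2(\la-t)}\Z_p$. In view of
\eqref{eq:abd}, it remains to prove that
\begin{equation}\label{eq:dps}
d_{p^s}\equiv y_s-y_{s-1}/p\mod p^{2s+2(\la-t)}\Z_p.
\end{equation}
For $s=0$ the two sides are equal. Let $s\ge1$. We have $C-2\ge4\la-3\ge\la$.
Hence all terms with $\ka\ge1$ have valuation at least
$(\la-t)+2s+(C-2)\ge2s+2(\la-t)$, and we may replace $d_{p^s}$ by $T_s$. By
induction on $s$ and \eqref{eq:abd}, we have
$b_{p^{s-1}}\equiv p^{s-1}y_{s-1}$ modulo $p^{2(\la-t)}$. As
$v\big(R_0(p^{s-1},0)\big)\ge2s$, we may substitute this into \eqref{eq:main}.
The result is
$$
B(p^s)h^*(p^s)+\frac1p\big(B(p^s)-B(p^{s-1})\big)h(p^{s-1})=y_s-\frac{y_{s-1}}p,
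$$
which proves \eqref{eq:dps}.

\subsection{Proof of Theorems~\ref{thm:1} and \ref{thm:2} in the two main cases}
Put
$$
\theta=v(\Th_N)\le t,\qquad e=\la-\theta=v(N!^k/\Th_N),\qquad
\omega=\min\{v(\alpha),v(\chi)-\theta\},
$$
so that $v(W)=\la+\omega\ge e$. The next lemma is proved in
Section~\ref{sec:aux}.

\begin{lem}\label{lem:num}
In the two main cases the following assertions hold.
\begin{enumerate}
\item If $\theta<t$, then $p$ is odd and $\la\ge2t$.
\item If $p$ is odd and $C\ge2$, then $C-2\ge t-\theta$ and
$C-2\ge t+\omega+\eta$.
\item If $p\ge5$ and $p^s\ge7$, then $C-2>t-\theta$ and $(C-2)s>t+\omega$.
\end{enumerate}
\end{lem}

Assume that $C\ge2$. If $p=2$, then $\theta=t$, so that $w(n)\ge e$ for all
$n\ge1$. Theorem~\ref{thm:1} then follows from \eqref{eq:master}.

Let $p$ be odd. By \eqref{eq:wlow} and Lemma~\ref{lem:num}(1), we have
$w(n)\ge e$ if $\si(n)\ge2$. As $d_1=N!^k\rho$, it follows from
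\eqref{eq:digit} that $v(d_n)\ge e$ whenever $p\nmid n$. We prove by induction
on $n$ that
\begin{equation}\label{eq:sharp}
v(d_n)\ge2s+\eta+v(W)\qquad\text{if }s=v(n)\ge1.
\end{equation}
The right-hand side is at least $e$. By \eqref{eq:abd}, the induction
hypothesis therefore gives $v(b_i)\ge e$ for all $i<n$. We bound the terms of
the three sums, taking $A=v(\alpha)$ and $X=v(\chi)$, and using
Lemma~\ref{lem:num}(2).
\begin{itemize}
\item In $\Sigma_1$, the valuation is at least
$\la-t+2s+(C-2)s\ge2s+\eta+v(W)$.
\item In $\Sigma_2$, it is at least $2s+\eta+\la+v(\alpha)+(C-1)\ka$.
\item In $\Sigma_3$ with $\ka=0$, we have $u\ge s$. By \eqref{eq:W} and
$v(b_i)\ge e$, the valuation is at least $2s+\eta+e+v(\chi)$.
\item In $\Sigma_3$ with $\ka\ge1$, it is at least
$2s+\eta+\la-t+v(\chi)+(C-2)\ge2s+\eta+e+v(\chi)$.
\end{itemize}
Since $v(W)=\min\{\la+v(\alpha),e+v(\chi)\}$, this proves \eqref{eq:sharp}.
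Theorem~\ref{thm:2}(1) follows, and so does Theorem~\ref{thm:1} for
$q_{N,\bN}$ and $\wq_\bN$.

Finally, let $p\ge5$ and $n=p^s\ge7$. By Lemma~\ref{lem:num}(3), the same
estimates show that every term with $\ka\ge1$ has valuation larger than
$2s+v(W)$. Thus $d_n\equiv T_s$ modulo $pn^2W$. By Lemma~\ref{lem:W}, we have
$B(p^s)\equiv N!^k$ modulo $p^{\la+1}$. By \eqref{eq:abd}, we have
$b_{p^{s-1}}\equiv N!^k\rho$ modulo $p^{e+1}$. Substituting these congruences
and \eqref{eq:Wcong} into \eqref{eq:main}, we obtain Theorem~\ref{thm:2}(2).

\begin{Remark}\label{rem:KR}
We recover \eqref{eq:KR2} at a prime $p\le N$ as follows. If $v(\rho)\le0$, the
claim is that $v(a_n(Q))\ge e$. It follows from Theorem~\ref{thm:3}(1) if
$\theta=t$, and from Theorem~\ref{thm:1} and Lemma~\ref{lem:num}(1) otherwise.

Let $v(\rho)>0$. By \cite[Lemmas~9--11, 16--18 and Sec.~4.2]{KR2}, one of the
following holds: $p=3$, $N\in\{7,22,66,68\}$ and $v(\rho)=1$; or $p=5$,
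$N\in\{20,21,23,24\}$ and $v(\rho)=1$; or $p\ge7$ and $N\ge5p$. For $p\mid n$,
the claim follows from Theorem~\ref{thm:2}(1). For $p\nmid n$,
Theorem~\ref{thm:3}(1) gives $v(a_n(Q))\ge\la+\min\{v(\rho),\la-2t\}$. In each
of the listed cases, $\la-2t$ is at least $v(\Xi_N)$, respectively
$v(\Omega_N)$.
\end{Remark}

\section{Proof of Lemmas~\ref{lem:w} and \ref{lem:B}}\label{sec:wB}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
By Legendre's formula, $\ka$ is the valuation of the integer $n!/(i!\,j!\,l!)$.
This number remains an integer when multiplied by $i/n$, $j/n$ or $l/n$, which
gives the first inequality.

The second inequality is equivalent to
$|\mathcal S(n)|\ge|\mathcal S(i)|-\ka$. We pass from $i$ to $n$ by adding
$\si(j)+\si(l)$ powers of $p$, one at a time. When $p^x$ is added, let $\ka'\ge0$
be the number of consecutive digits equal to $p-1$, starting at position $x$.
These digits become $0$, and the digit at position $x+\ka'$ increases by $1$.
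The digit sum changes by $1-(p-1)\ka'$, so that the numbers $\ka'$ add up to
$\ka$. The new set $\mathcal S$ contains $x+\ka'+1,\dots,x+\ka'+t$. Hence only
the $\ka'$ elements $x+1,\dots,x+\ka'$ can have been lost in this step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Here and below, $M$ runs through the entries of $\bN$, with multiplicity. For
$u\ge1$, put
$$
\Delta_u=\sum_M\Big(\fl{\frac{Mn}{p^u}}-M\fl{\frac n{p^u}}\Big),\qquad
\Delta'_u=\sum_M\sum_{x<u}n_x\fl{\frac M{p^{u-x}}}.
$$
Since $\Delta_u=\sum_M\fl{M\sum_{x<u}n_xp^{x-u}}$, we have
$\Delta_u\ge\Delta'_u$. Therefore
$$
v\big(B(n)\big)=\sum_{u\ge1}\Delta_u\ge\sum_{u\ge1}\Delta'_u=\la\si(n).
$$
As $\si$ is subadditive, the same bound holds for the coefficients of
$1/F=\sum_{\ell\ge0}(1-F)^\ell$.

For the last assertion we may assume that $h(n)=H_{Ln}$. Let $m=\fl{n/p}$. Then
$h^*(n)$ is the sum of $1/y$ over those $y\le Ln$ for which $p\nmid y$ or
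$y>Lpm$. For such a $y$ and $1\le u\le v(y)$, we have
$$
\fl{\frac{Ln}{p^u}}\ge\frac y{p^u}>\frac{Lpm}{p^u}\ge L\fl{\frac n{p^u}}.
$$
So the fractional part of $n/p^u$ is at least $1/L\ge1/N$, and $\Delta_u\ge1$.
Consequently,
$$
v\big(B(n)/y\big)\ge\sum_{u\ge1}\max\{0,\Delta_u-1\}
\ge\sum_{u\ge1}\max\{0,\Delta'_u-1\}=w(n).
$$
The last equality holds because $\Delta'_u>0$ exactly when $u\in\mathcal S(n)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:W}}\label{sec:W}

The lemma is a variant of the congruences of Wolstenholme and of Jacobsthal and
Kazandzidis. Expansions like those below are classical; compare \cite{boyd} and
\cite[Ch.~7]{rob}.

Let $\Pi(m)$ be the product, and $S(m)$ the sum of the reciprocals, of the
positive integers $y\le pm$ with $p\nmid y$. Then
\begin{equation}\label{eq:SPi}
H_{Lpm}-\frac1pH_{Lm}=S(Lm),\qquad g_0(m)=\prod_M\frac{\Pi(Mm)}{\Pi(m)^M}.
\end{equation}
Since $\Pi(m)\equiv(p-1)!^m$ modulo $p$, we have $g_0(m)\in1+p\Z_p$. Let
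$\Lambda(m)$ be the $p$-adic logarithm of $\Pi(m)/(p-1)!^m$. We pair $px+l$ with
$px+p-l$; their product is $l(p-l)+p^2x(x+1)$. Expansion in powers of $p^2$ then
gives
\begin{equation}\label{eq:exp}
S(m)=\sum_{\ell\ge1}(-1)^{\ell-1}\tau_\ell\,p^{2\ell-1}U_\ell(m),\qquad
3\Lambda(m)=\sum_{\ell\ge1}(-1)^{\ell-1}\frac{3\tau_\ell\,p^{2\ell}}\ell\,V_\ell(m),
\end{equation}
where $\tau_\ell=\frac12\sum_{l=1}^{p-1}\big(l(p-l)\big)^{-\ell}$ and
$$
U_\ell(m)=\sum_{x=0}^{m-1}(2x+1)\big(x(x+1)\big)^{\ell-1},\qquad
V_\ell(m)=\sum_{x=0}^{m-1}\big(x(x+1)\big)^\ell.
$$
The substitution $x\mapsto-1-x$ shows that $U_\ell$ is an even polynomial of
degree $2\ell$, and $V_\ell$ an odd polynomial of degree $2\ell+1$. Both vanish
at $0$. Their values lie in $2^{\ell-1}\Z$ and $2^\ell\Z$. Hence their
coefficients lie in $\frac{2^{\ell-1}}{(2\ell)!}\Z$ and
$\frac{2^\ell}{(2\ell+1)!}\Z$, respectively.

As $\tau_1=H_{p-1}/p$, the terms with $\ell=1$ in \eqref{eq:exp} are
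$H_{p-1}m^2$ and $pH_{p-1}(m^3-m)$. For $\ell\ge2$, the valuations of the
coefficients of the $\ell$-th terms have the following lower bounds, which tend
to infinity with $\ell$.
$$
\begin{array}{c|c|c}
&\text{in }S&\text{in }3\Lambda\\\hline
p=2&\ell-2&\ell-v(\ell)\\
p=3&\ell&\ell+1-v(\ell)\\
p\ge5&2\ell-1-\fl{(2\ell-1)/4}&2\ell-v(\ell)-\fl{2\ell/(p-1)}
\end{array}
$$
In the last row, the first bound is at least $3$. The second is at least $4$,
except for $p=5$ and $\ell=2$. In that case
$V_2(m)=\frac15m^5-\frac13m^3+\frac2{15}m$, so that only the coefficients of $m$
and $m^5$ have valuation $3$. We conclude that
$$
S(m)=\sum_{\ell\ge1}\beta_\ell m^{2\ell},\qquad
3\Lambda(m)=\sum_{\ell\ge0}\beta'_\ell m^{2\ell+1},\qquad
v(\beta_\ell)\ge2+\eta,\quad v(\beta'_\ell)\ge3+\eta.
$$
If $p\ge5$, then moreover $\beta_1-H_{p-1}$ and all $\beta_\ell$ with $\ell\ge2$
lie in $p^3\Z_p$. Likewise, $\beta'_1-pH_{p-1}$ and all $\beta'_\ell$ with
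$\ell\ge2$ lie in $p^4\Z_p$, except for $\beta'_2$ when $p=5$.

The assertions on $h^*(pi)$ now follow from \eqref{eq:SPi}, because $N^2$ divides
$N^{2\ell}$ and $N^2-1$ divides $N^{2\ell}-1$. Next,
\begin{equation}\label{eq:logg}
\log g_0(m)=\sum_{\ell\ge1}\beta'_\ell
\bigg(\sum_M\frac{M^{2\ell+1}-M}3\bigg)m^{2\ell+1}.
\end{equation}
The inner sums are integers. In the two main cases they are multiples of
$\chi$, and the first one equals $\chi$. Since $(i+j)^{2\ell+1}-j^{2\ell+1}$ has
valuation at least $v(i)+2(u-1)$, the quotient $y=g_0(i+j)/g_0(j)$ satisfies
$$
v(\log y)\ge v(pi)+2u+\eta+X.
$$
If $p$ is odd, then $v(y-1)=v(\log y)$, and the bound for $R_0(i,j)$ follows.
The same is true if $p=2$ and $i$ is even. Indeed,
$\Pi(m+2)\equiv-\Pi(m)$ modulo $4$, so that $y\equiv1$ modulo $4$. If $p=2$ and
$i$ is odd, the bound only claims that $g_0(i+j)\equiv g_0(j)$ modulo $2$, which
we know.

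Finally, under the hypotheses of \eqref{eq:Wcong}, formula \eqref{eq:logg} gives
$$
g_0(i)-1\equiv\log g_0(i)\equiv\chi\,pH_{p-1}i^3\mod\chi p^4i^3\Z_p.
$$
Division by $pi$ completes the proof.\qed

\section{Proof of Lemma~\ref{lem:R}}\label{sec:R}

For $r=0$, the claim is that $v\big(R_0(i,j)\big)\ge0$, which follows from
\eqref{eq:W}. Let $r\ge1$. The set $\mathcal S(pi)$ begins with the $t$
consecutive integers from $v(pi)+1$ on, and
$\mathcal S(r+pi)=\mathcal S(pi)\cup\{1,\dots,t\}$. Hence
\begin{equation}\label{eq:wstep}
w(r+pi)-w(i)=\la r-\min\{t,v(pi)\}.
\end{equation}
Now
$$
\frac{g_r(m)}{B(1)^r}=g_0(m)\prod_{l=1}^r\prod_M\binom{M(pm+l)}M\,(pm+l)^{-M}.
$$
All factors on the right take values in $\Z_p$. We claim that each of them
changes by an element of valuation at least $\max\{0,v(pi)-t\}$ when $m$
increases by $i$. This is clear for $(pm+l)^{-M}$, and for $g_0(m)$ it follows
from the case $r=0$. For the binomial coefficients it follows from Vandermonde's
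identity in the form
$$
\binom{x+y}M-\binom xM=\sum_{\ell=1}^M\frac y\ell\binom{y-1}{\ell-1}\binom x{M-\ell},
$$
with $y=Mpi$, since $v(\ell)\le t$. The product therefore has the same property,
and
$$
v\big(R_r(i,j)\big)\ge\la r+\max\{0,v(pi)-t\}-v(pi).
$$
By \eqref{eq:wstep}, this is the assertion.\qed

\section{Auxiliary lemmas}\label{sec:aux}

In this section we are in one of the two main cases.

\begin{proof}[Proof of Lemma~\ref{lem:num}]
If $N<2p^t$, then $1/p^t$ is the only summand of $H_N$ of valuation $-t$, and
$\theta=t$. So $\theta<t$ forces $2p^t\le N<p^{t+1}$, and (1) follows.

If $\theta<t$, then (1) gives $C-2\ge2(p-1)t-3$. This is at least $t$ for $p=3$,
and larger than $t$ for $p\ge5$. If $\theta=t$, we use that $C\ge2$, and that
$C\ge3$ for $p\ge5$. This proves the first inequalities in (2) and (3).

For the second inequalities, note that $\omega\le v(\alpha)\le2t$. Thus it
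suffices to have $C-2\ge3t-1$ if $p=3$, and $C-2\ge3t+1$ if $p\ge5$. For $t\ge2$,
this follows from $C-2\ge p^t-4$; see \eqref{eq:lat}. For $t=1$, it holds if
$p=3$ and $\la\ge3$, and if $p\ge5$ and $\la\ge2$. Two cases with $t=1$ remain.

{\sc Case 1:} $p=3$ and $\la=2$. Then $k\le2$ and $N\le8$, so that
$\omega\le v(\chi)\le1$. Hence $t+\omega+\eta\le1=C-2$.

{\sc Case 2:} $p\ge5$ and $\la=1$. Then $k=1$ and $N<2p$, so that $\theta=1$,
$v(\chi)\le1$ and $t+\omega\le1$. We have $C-2=p-4$, which settles $p\ge7$. If
$p=5$, then $\eta=0$ in (2) and $s\ge2$ in (3), and both inequalities hold.
\end{proof}

The following inequality is needed in the next section.

\begin{lem}\label{lem:pair}
Let $C\ge2$, $i\ge1$ and $j\ge0$. Then
$$
\max\{e,w(i)\}+v(i)+w(j)\ge e+v(i+j).
$$
The inequality is strict if $j\ge1$, $p\ge5$ and $\la>t$.
\end{lem}

\begin{proof}
Put $\delta=v(i+j)-v(i)$. If $\delta\le0$, both claims follow from
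\eqref{eq:wlow}. Let $\delta\ge1$. The $2\delta$ digits of $i$ and $j$ at the
positions $v(i),\dots,v(i+j)-1$ have sum $1+(p-1)\delta$. If $p$ is odd,
\eqref{eq:wlow} gives
$$
w(i)+w(j)\ge\la+\delta\big((p-1)\la-2t\big).
$$
Here $\la\ge e$ and $(p-1)\la\ge\max\{3,p^t-1\}\ge2t+1$, and the last inequality
is strict for $p\ge5$. If $p=2$, then $e=\la-t\ge1$, because
$\la\ge\max\{3,2^t-1\}$. In this case \eqref{eq:wlow} gives
$w(i)+w(j)\ge e(1+\delta)\ge e+\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1} for the mirror map}\label{sec:inv}

Let $C\ge2$ and $K=kN$. The symbols $b_n,d_n$ refer to $\wq_\bN$, and
$b^*_n,d^*_n$ denote the corresponding numbers for $\wz_\bN$. In
Section~\ref{sec:outline} we have shown that
\begin{equation}\label{eq:both}
v(d_i)\ge\max\{e,w(i)\}+\max\{0,2v(i)-\ep\},\qquad v(b_j)\ge w(j).
\end{equation}
In particular, $\wq_\bN^{\,1/p^e}\in\Z_p[[z]]$. Since
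$\wz_\bN(q)=1/\wq_\bN(z_\bN(q))$, we also have $\wz_\bN^{\,1/p^e}\in\Z_p[[q]]$.
This proves the theorem for $p\nmid n$. By \eqref{eq:abd}, it remains to show
that $v(d^*_n)\ge e+2s-\ep$ if $s=v(n)\ge1$.

Let $\CT$ denote the constant term of a Laurent series in $z$, and let
$\partial=z\,\frac d{dz}$. Lagrange inversion gives $Kb^*_n=\CT q_\bN(z)^{-n}$.
Put
$$
D=\sum_{i\ge1}d_iz^i,\qquad Y=q_\bN(z^p)^{-n/p},\qquad J=1+K\sum_{j\ge1}b_jz^{pj}.
$$
These series have coefficients in $\Z_p$. We have $q_\bN(z)^{-n}=Y\exp(-nKD)$
and $\CT Y=Kb^*_{n/p}$. Therefore
\begin{equation}\label{eq:dstar}
d^*_n=-\sum_{\ell\ge1}\frac{(-nK)^{\ell-1}}{\ell!}\,\CT(YD^\ell),
\end{equation}
the sum being finite. The terms with $\ell\ge3$ have valuation at least
$$
e+(\ell-1)s-v(\ell!)\ge e+2s+\ell-3-v(\ell!)\ge e+2s-\ep.
$$

For the other two terms we integrate by parts. Since $\partial Y=-nJY$, every
power series $P$ satisfies
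\begin{equation}\label{eq:parts}
\CT(Y\,\partial P)=n\CT(YJP).
\end{equation}
Define $P_1,P_2\in z\mathbb Q[[z]]$ by
$$
\partial P_1=J\sum_{i\ge1}\frac{d_i}i\,z^i,\qquad\partial P_2=D^2.
$$
By \eqref{eq:both}, we have
$$
v(d_i/i)\ge\max\{e,w(i)\}+v(i)-\ep,\qquad
v(d_i)\ge\max\{e,w(i)\}+v(i)-v(2).
$$
The coefficients of $z^j$ in $J$ and in $D$ have valuation at least $w(j)$.
Lemma~\ref{lem:pair} thus shows that $P_1\in p^{e-\ep}\Z_p[[z]]$ and
$P_2\in p^{e-v(2)}\Z_p[[z]]$. By \eqref{eq:parts},
\begin{equation}\label{eq:two}
\CT(YD)=n^2\CT(YJP_1),\qquad\frac n2\CT(YD^2)=\frac{n^2}2\CT(YJP_2).
\end{equation}
As $2v(2)\le\ep$, both numbers have valuation at least $e+2s-\ep$. This
completes the proof of Theorem~\ref{thm:1}.\qed

\section{Optimality}\label{sec:opt}

We first show that neither the exponent of $n$ nor the constant in
Theorem~\ref{thm:1} can be improved in general.

\begin{prop}\label{prop:sharp}
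Let $\bN=(N,\dots,N)$ have $k$ entries. Let $p\ge5$ be a prime which divides
$\Th_N$, does not divide $k(N^3-N)$, and is not a Wolstenholme prime. Then, for
all $n=p^s\ge7$,
$$
v_p\big(a_n(Q)\big)=v_p\big(n^2N!^k/\Th_N\big)
$$
for $Q=q_{N,\bN}$ and $Q=\wq_\bN$. If $v_p(N!^k)>\fl{\log_pN}$, the same holds
for $Q=\wz_\bN$.
\end{prop}

\begin{proof}
The hypotheses give $v(W)=v\big(N!^k(\alpha+\chi\rho)\big)=e$. So the first
claim follows from Theorem~\ref{thm:2}(2).

Let $\la>t$, and use the notation of Section~\ref{sec:inv}. Then $D\equiv0$ and
$J\equiv1$ modulo $p$. Hence the terms with $\ell\ge3$ in \eqref{eq:dstar} vanish
modulo $p^{e+2s+1}$. The strict inequality in Lemma~\ref{lem:pair} gives
$P_2\equiv0$ and $P_1\equiv\sum_id_iz^i/i^2$ modulo $p^{e+1}$. As $n$ is a power
of $p$, we have $Y\equiv z^{-n}\wq_\bN(z^n)^{-K}$ modulo $p$. Now
\eqref{eq:dstar} and \eqref{eq:two} yield $d^*_n\equiv-d_n$ modulo $p^{e+2s+1}$.
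\end{proof}

It is natural to ask whether Theorem~\ref{thm:1} holds for all primes, or at
least for all $p\le N$. Both answers are negative.

\begin{prop}\label{prop:range}
\begin{enumerate}
\item Let $p\ge5$ be a prime, $N=p-1$ and $\bN=(N,\dots,N)$. If $k=1$, then $p$
does not divide $a_p(q_{N,\bN})$. If $k\ge2$, then $p$ does not divide
$a_p(\wq_\bN)$.
\item The conclusion of Theorem~\ref{thm:1} fails for $p=2$, $k=1$, $N=3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) From the definitions,
$$
a_p(Q)=B(p)h^*(p)+R_0(1,0)B(1)h(1)+\sum_{i=1}^{p-1}B(i)h(i)B^-(p-i).
$$
The first two terms are divisible by $p$, by Lemma~\ref{lem:W}. For $1\le i<p$,
we have $v(B(i))=k(i-1)$. Hence $B^-(l)\equiv(-B(1))^l$ modulo $p$ for $l<p$,
and these numbers are units. Moreover, $v(h(i))=-1$ for $2\le i<p$, and
$H_{p-1}\equiv0$ modulo $p$. So exactly one term of the sum is not divisible by
$p$. It is the term $i=2$ if $k=1$ and $h(n)=H_{Nn}$, and the term $i=1$ if
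$k\ge2$ and $h(n)=H_{Nn}-H_n$.

(2) For $Q=\wq_{(3)}$, one computes $(b_1,b_2,b_3,b_4)=(5,111,2669,66423)$. Thus
$a_4(Q)=(b_4-b_2)/4=16578$, which is not divisible by $4$.
\end{proof}

Some questions remain open. We have not decided the other six triples excluded
by \eqref{eq:hyp}, and we do not claim that our constants are optimal for $p=2$
and $p=3$. If $p\ge5$ is a Wolstenholme prime or divides
$N!^k(\alpha+\chi\rho)/W$, then Theorem~\ref{thm:2} gives only a lower bound for
$\min\{v_p(a_n(Q)):v_p(n)=s\}$. In those cases Theorem~\ref{thm:3}(2) still
determines this minimum, provided that it is smaller than $2s+2(\la-t)$.

\def\refname{Bibliography}
\end{document}
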